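\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Finding $k$ Simple Shortest Paths for All Pairs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agarwal and Ramachandran showed how to find $k$ simple shortest paths between all pairs of vertices of a directed graph with $n$ vertices, $m$ edges and non-negative weights. Their time bound is $O(mn+n^2\log n)$ for $k=2$, and grows by a factor of $n$ with each further path. We give a short, self-contained proof of this theorem for every $k$. It rests on one observation: below a threshold weight that is known in advance, the simple paths from $x$ to $y$ are an exact copy of the simple paths from one neighbor of $x$ to $y$. Hence each pair either keeps a list that is easy to compute, or copies the answer of that neighbor. This rule replaces the priority-queue phase of the original algorithm and all of its analysis. It needs no tie-breaking, and it lowers the cost of that phase from $O(kn^2+n^2\log n)$ to $O(kn^2)$.
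\end{abstract}

\section{Introduction}\label{sec:intro}

Ranking the paths between two vertices by weight is a classical problem. Throughout, $G=(V,E)$ is a directed graph with $n$ vertices, $m$ edges and a non-negative weight function $wt$. When paths may repeat vertices, the $k$ shortest paths from a vertex are obtained by adding an edge to the $k$ shortest paths from its neighbors. The early methods of Hoffman and Pavley~\cite{HP59} and Dreyfus~\cite{Dreyfus69} address this version, and Eppstein~\cite{Eppstein98} solved it for one pair in $O(m+n\log n+k)$ time.

When the paths must be simple, adding an edge can close a cycle, and the known bounds are much larger. For one pair, Yen's method~\cite{Yen71} takes $O(k(mn+n^2\log n))$ time, and Gotthilf and Lewenstein~\cite{GL09} reduced the $\log n$ to $\log\log n$. The all-pairs problem, $k$-APSiSP, was studied by Agarwal and Ramachandran~\cite{AR16}. They solved 2-APSiSP within Yen's bound for a single pair, and reduced $k$-APSiSP to $n$ instances of $(k-1)$-APSiSP. D'Emidio and Di Stefano~\cite{DD25} give a recent account of the area.

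The algorithm in~\cite{AR16} first computes a nearly correct list $Q_k(x,y)$ for each pair. It then repairs these lists using a heap of tentative path extensions, some of which contain cycles, and it propagates each repair through auxiliary extension sets. The proof consists of an induction on the rank of a path, a minimal-counterexample argument that no path with a cycle is accepted, a second such argument that no path is missed, and four lemmas for the running time. Manoharan and Ramachandran later adapted the case $k=2$ to distributed~\cite{MR24} and parallel~\cite{MR25} computation, using the characterization of second shortest paths from~\cite{AR16}. We know of no other proof for general $k$.

\subsection{Our Contributions}

We show that no tentative paths are needed. The answer for a pair is always one of two explicit lists, and a comparison of weights tells which.

Let $\Pi(x,y)$ be the set of simple paths from $x$ to $y$; the set $\Pi(y,y)$ holds only the path with no edges. We discard self-loops. We write $\circ$ for concatenation, and $e\circ L$ for the list obtained by putting the edge $e$ in front of each path of the list $L$. `Lighter' always means of strictly smaller weight. If $L$ has fewer than $k$ entries, we set $wt(L[k])=\infty$.

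\begin{definition}\label{def:qk}
(i) A \emph{top-$k$ list} of a set $S$ of paths is a list $L$ of at most $k$ distinct members of $S$, in nondecreasing order of weight, that contains every member of $S$ lighter than $L[k]$. The $k$-APSiSP problem asks for a top-$k$ list of every $\Pi(x,y)$.

(ii) Let $k\geq2$ and $x\neq y$. For each edge $g$ leaving $x$, let $L_g$ be a top-$(k-1)$ list of the paths in $\Pi(x,y)$ that start with $g$. A \emph{capped list} $Q_k(x,y)$ is a top-$k$ list of $\bigcup_g L_g$.
\end{definition}

Ties may be resolved arbitrarily, and differently for different pairs.\footnote{The `nearly $k$ SiSP sets' of~\cite{AR16} are capped lists. Such a set is either a top-$k$ list of $\Pi(x,y)$ in which at most $k-1$ paths share a first edge, or it consists of $k-1$ shortest paths with a common first edge, followed by a shortest simple path with another first edge if there is one. In both cases, choose each $L_g$ to begin with the members of the set that start with $g$.}

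\medskip\noindent
{\bf Main Theorems.}
The following two theorems give all of the bounds in the main result of~\cite{AR16} (Theorems 1.2 and 1.3 of the arXiv version). That paper has an extra $n^2\log n$ term in the first theorem and in the recurrence.

\begin{theorem}\label{thm1}
For any $k\geq2$, $k$-APSiSP can be solved in $O(kn^2)$ time from capped lists $Q_k(x,y)$ for all $x\neq y$.
\end{theorem}

\begin{theorem}\label{thm2}
There is a deterministic algorithm for $k$-APSiSP whose running time $T(m,n,k)$ satisfies:\\
(i) $T(m,n,2)=O(mn+n^2\log n)$.\\
(ii) $T(m,n,k)\leq n\cdot T(m,n,k-1)+O(mn+kn^2)$ for $k\geq3$.\\
(iii) $T(m,n,k)=O(n^{k-2}(mn+n^2\log n))$ for $k \geq 2$. In particular, $T(m,n,3)=O(mn^2+n^3\log n)$.
\end{theorem}

\noindent
{\bf Relation to Earlier Work.}
The lists $Q_k$ and their recursive computation (Section~\ref{sec:large}) are due to~\cite{AR16}. So is the insight that when the $k$ shortest paths share a first edge $(x,a)$, their weights can be inherited from $a$. The graph in Section~\ref{sec:two} is a special case of the {\sc fast-exclude} construction of Demetrescu et al.~\cite{DTCR08}, which~\cite{AR16} uses as a black box; we prove what we need. Evaluating a vertex after its successor on a shortest path is familiar from the non-simple problem~\cite{HP59,Dreyfus69}.

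Our contribution is Section~\ref{sec:copy}, which replaces Algorithm {\sc Compute-APSiSP} and Lemmas 2.1--2.6 of~\cite{AR16}. We select paths by a weight threshold instead of by rank. Inheritance then becomes a bijection between two sets of simple paths, which shows at once that the copied paths are simple, distinct and shortest. Since the threshold can be read off $Q_k(x,y)$, each answer is written once and never revised.

\medskip
The only outside result used in the proofs is that Dijkstra's algorithm finds a shortest path tree in $O(m+n\log n)$ time~\cite{FT87}. As in~\cite{AR16}, paths are represented by pointers. The record of a path holds its weight, its first edge, and a pointer to the path it extends together with the added edge. Thus a path can be extended at either end in $O(1)$ time, and written out in time linear in its length.

\section{The $k$-APSiSP Algorithm}\label{sec:apsisp}

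Section~\ref{sec:copy} turns capped lists into the final answers, and Section~\ref{sec:qk} computes the capped lists.

\subsection{The Keep-or-Copy Procedure}\label{sec:copy}

\begin{lemma}\label{lem:copy}
Let $x\neq y$, let $e=(x,a)$ be an edge, and let $\tau\leq\infty$. Suppose that every path in $\Pi(x,y)$ lighter than $\tau$ starts with $e$. Then the paths in $\Pi(x,y)$ lighter than $\tau$ are exactly the paths $e\circ p$ with $p\in\Pi(a,y)$ and $wt(e)+wt(p)<\tau$.
\end{lemma}

\begin{proof}
By hypothesis, each path in $\Pi(x,y)$ lighter than $\tau$ has this form. Conversely, let $p\in\Pi(a,y)$ with $wt(e)+wt(p)<\tau$. If $p$ visited $x$, its part from $x$ to $y$ would be lighter than $\tau$, and so would start with $e$. Then $p$ would visit $a$ twice. Hence $p$ avoids $x$, and $e\circ p$ is simple.
\end{proof}

A nonempty capped list $Q=Q_k(x,y)$ supplies a suitable $e$ and $\tau$. Since each nonempty $L_g$ begins with a lightest path that starts with $g$, the path $Q[1]$ is a shortest path from $x$ to $y$. Define
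\begin{equation}\label{eq:tau}
e=(x,a)=\mbox{the first edge of }Q[1],\qquad
\tau=\min\{wt(p): p\in Q,\ p\mbox{ does not start with }e\},
\end{equation}
where $\min\emptyset=\infty$.

\begin{lemma}\label{lem:keep}
(i) Every path in $\Pi(x,y)$ lighter than $\tau$ starts with $e$.\\
(ii) If fewer than $k$ paths in $\Pi(x,y)$ are lighter than $\tau$, then $Q$ is a top-$k$ list of $\Pi(x,y)$.
\end{lemma}

\begin{proof}
(i) At most $k-1$ paths of $Q$ start with $e$, so $\tau\leq wt(Q[k])$. If a path lighter than $\tau$ started with $g\neq e$, then $L_g[1]$ would be lighter than $\tau$, and hence would be in $Q$. This contradicts~\eqref{eq:tau}.

(ii) Suppose that some $p\in\Pi(x,y)$ is lighter than $Q[k]$ but is not in $Q$. Let $g$ be its first edge. Then $p\notin L_g$, so $L_g$ holds $k-1$ paths that are no heavier than $p$. These are lighter than $Q[k]$, so they are the first $k-1$ entries of $Q$. Therefore $g=e$ and $\tau=wt(Q[k])$, and $L_g\cup\{p\}$ consists of $k$ paths lighter than $\tau$.
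\end{proof}

So if $k$ paths are lighter than $\tau$ we copy the answer from $a$, and otherwise we keep $Q$. We run the following procedure on every pair. Each result is stored, so that a repeated call is a table lookup.

\begin{algorithm}[H]
\small
\begin{algorithmic}[1]
\State {\bf if} $x=y$ {\bf then return} the list holding the path with no edges
\State $Q\leftarrow Q_k(x,y)$; {\bf if} $Q$ is empty {\bf then return} $Q$
\State Read $e=(x,a)$ and $\tau$ from $Q$ by~\eqref{eq:tau}
\If{$wt(Q[1])<\tau$}\label{step:tie}
  \State $R\leftarrow$ {\sc Keep-or-Copy}$(a,y)$
  \State {\bf if} $wt(e)+wt(R[k])<\tau$ {\bf then return} $e\circ R$\label{step:test}
\EndIf
\State {\bf return} $Q$
\end{algorithmic}
\caption{{\sc Keep-or-Copy}$(x,y)$}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The procedure is correct if $x=y$, and also if $Q$ is empty, since then $\Pi(x,y)$ is empty. For the other pairs we prove termination and correctness by induction on $h(x,y)$, the least number of edges on a shortest path from $x$ to $y$.

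If the test in Step~\ref{step:tie} fails, then no path is lighter than $\tau$, and $Q$ is correct by Lemma~\ref{lem:keep}(ii). Otherwise every shortest path from $x$ to $y$ starts with $e$, by Lemma~\ref{lem:keep}(i). Hence $h(a,y)<h(x,y)$, and by induction $R$ is a top-$k$ list of $\Pi(a,y)$. By Lemmas~\ref{lem:keep}(i) and~\ref{lem:copy}, the test in Step~\ref{step:test} succeeds exactly when at least $k$ paths in $\Pi(x,y)$ are lighter than $\tau$, and in that case $e\circ R$ lists $k$ lightest ones. If the test fails, $Q$ is correct by Lemma~\ref{lem:keep}(ii).

Each pair is evaluated once, at a cost of $O(k)$ outside its one recursive call.
\end{proof}

For $k=2$, the procedure says that the second smallest weight in $\Pi(x,y)$ is $d_2(x,y)=\min\{\tau,\ wt(e)+d_2(a,y)\}$. This is the characterization underlying~\cite{AR16,MR24,MR25}.

\subsection{Computing the Capped Lists}\label{sec:qk}

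\subsubsection{The Case $k=2$}\label{sec:two}

For $Q_2(x,y)$ we need a shortest path, followed by a lightest simple path with a different first edge if there is one. For a fixed $x$, two runs of Dijkstra's algorithm find these for all $y$.

Delete the edges into $x$ and the vertices unreachable from $x$, whose lists are empty. The first run gives a shortest path tree rooted at $x$. Let $\sigma(v)$ be the tree path to $v$. A \emph{branch} is the vertex set of the subtree rooted at a child of $x$, and its \emph{stem} is the tree edge from $x$ to that child. Form a graph $H$ on the same vertices as follows. Delete the stems, and keep each edge that has both ends in one branch. Replace every other edge $(u,v)$ by a \emph{shortcut} from $x$ to $v$, which stands for the path $\sigma(u)\circ(u,v)$ and has its weight. The second run is from $x$ in $H$.

\begin{lemma}\label{lem:q2}
Let $y$ lie in the branch $B$ with stem $e$. Then $y$ is reachable from $x$ in $H$ if and only if some path in $\Pi(x,y)$ does not start with $e$. In that case, a shortest simple path from $x$ to $y$ in $H$ expands to a lightest such path.
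\end{lemma}

\begin{proof}
A simple path from $x$ to $y$ in $H$ is the shortcut for an edge $(u,v)\neq e$ entering $B$, followed by edges inside $B$. As $\sigma(u)$ lies outside $B$, it expands to a simple path in $G$ that has the same weight and avoids $e$.

Conversely, suppose $p\in\Pi(x,y)$ does not start with $e$. Being simple, $p$ does not use $e$ at all. So the last edge $(u,v)$ on which $p$ enters $B$ has a shortcut. This shortcut, followed by the part of $p$ after $v$, is a path in $H$ that is no heavier than $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}, part (i)]
For each $x$, we build $H$ in $O(m+n)$ time, and it has at most $m$ edges. We take $Q_2(x,y)$ to be $\sigma(y)$, followed by the expansion of the tree path to $y$ in $H$ if there is one. Each of these paths extends another (possibly the path with no edges) by one edge, so their records take $O(n)$ time to create. Finally we apply Theorem~\ref{thm1}. The total cost is $2n$ runs of Dijkstra's algorithm plus $O(mn+n^2)$.
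\end{proof}

\subsubsection{The Case $k\geq3$}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm2}, parts (ii) and (iii)]
For each $x$, delete the edges into $x$ and solve $(k-1)$-APSiSP in the resulting graph, obtaining lists $P^x(\cdot,\cdot)$. In this graph, the simple paths from a vertex $b\neq x$ are those of $G$ that avoid $x$. So for each edge $g=(x,b)$ we may take $L_g=g\circ P^x(b,y)$ in Definition~\ref{def:qk}. Thus $Q_k(x,y)$ is produced by the first $k$ steps of merging these sorted lists, whose entries we form only when needed. Theorem~\ref{thm1} then gives the answers.

A merge step can be done by scanning the heads of the lists, in time proportional to the out-degree $\deg(x)$. Only step $k$ needs this scan: in step $i<k$ we take the head of $L_g$, where $g$ is the first edge of $P^x(x,y)[i]$, and we stop if that entry does not exist. To justify this, note that $P^x(x,y)$ is a top-$(k-1)$ list of $\Pi(x,y)$, since a simple path from $x$ uses no edge into $x$. Its paths that start with $g$ therefore have the same weights as an initial segment of $L_g$, and step $i$ takes a path of the $i$-th smallest weight, as required.

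Each pair costs $O(k+\deg(x))$, so the time outside the $n$ recursive calls is $O(mn+kn^2)$. This proves (ii). Unrolling the recurrence gives
\[
T(m,n,k)\ \leq\ n^{k-2}\Bigl(T(m,n,2)+\sum_{j=3}^{k} n^{2-j}\cdot O(mn+jn^2)\Bigr).
\]
For $n\geq2$ the sum is $O(mn+n^2)$, so (iii) follows from (i).
\end{proof}

\section{Conclusion}

We have derived the $k$-APSiSP bounds of~\cite{AR16} from a rule that either keeps a capped list or copies the answer of a neighbor. Zero weights and equal-weight paths need no perturbation. We have not revisited the separate results of~\cite{AR16} on enumeration and hardness.

The only logarithmic factor that remains comes from Dijkstra's algorithm, and any other single-source algorithm can take its place. For example, Duan et al.~\cite{DMMSY25} solve the directed single-source problem with non-negative real weights deterministically in $O(m\log^{2/3}n)$ time for $m\geq n$. This gives 2-APSiSP in $O(mn\log^{2/3}n)$ time, which is $o(n^2\log n)$ when $m=\Theta(n)$.

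For $k\geq4$ the bound of Theorem~\ref{thm2}, like that of~\cite{AR16}, is no better than running Yen's algorithm on every pair. The question raised there, of computing the lists $Q_k$ faster for larger $k$, is not resolved here.

\end{document}
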